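# A short proof of the uniform Turán density of large stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamaison and Wu proved that the $k$-star has uniform Turán density $(k^2-5k+7)/(k-1)^2$ for all $k\ge 48$. Starting from the same general reduction to palettes, we give a one-page proof of the upper bound, valid for all $k\ge 39$. We place the vertices at random points of $[0,1]$. A geometric series and a second moment then replace the auxiliary digraph and the analytic estimates of the earlier proofs.

## 1. Introduction

A 3-graph $H$ is *$(d,\varepsilon)$-dense* if every $S\subseteq V(H)$ spans at least $d\binom{|S|}{3}-\varepsilon|V(H)|^3$ edges. The *uniform Turán density* $\pi_{\mathrm u}(F)$ of a 3-graph $F$ is the infimum of those $d$ for which, for some $\varepsilon>0$, every sufficiently large $(d,\varepsilon)$-dense 3-graph contains $F$. Its study was proposed by Erdős and Sós [3].

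The *$k$-star* $S_k$ has a centre $u$, leaves $v_1,\dots,v_k$, and edges $uv_iv_j$ for $1\le i<j\le k$.

**Theorem 1.** *For every $k\ge 39$,*
$$\pi_{\mathrm u}(S_k)=\frac{k^2-5k+7}{(k-1)^2}.$$

### Previous results

Glebov, Král' and Volec [4], and independently Reiher, Rödl and Schacht [8], proved that $\pi_{\mathrm u}(S_3)=1/4$. The latter authors also showed that, for all $k\ge3$,
$$\frac{k^2-5k+7}{(k-1)^2}\le \pi_{\mathrm u}(S_k)\le\Big(\frac{k-2}{k-1}\Big)^2 .$$
Lamaison and Wu [6] proved that the lower bound is sharp for $k\ge48$, and remarked that computer calculations extend this to $k\ge40$. The widest range known to us is $k\ge 9$, due to Lin and Zhou [7].

The proof in [6] attaches six degree functions to a palette and builds a digraph on two copies of the colour set. It shows that this digraph has no transitive tournament on $k$ vertices, proves a directed Caro–Wei inequality, and applies that inequality to three digraphs. The resulting bounds are combined through a two-variable inequality and two tangent-line estimates for rational functions. The proof in [7] keeps this framework and uses sharper multivariable inequalities, which require extensive case analysis.

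### What is new

Our contribution is the proof. Theorem 1 contains the full theorem of [6], including its computer-assisted extension. We do not recover the cases $9\le k\le38$ of [7].

We choose the positions of the vertices at random, as well as the colours. The three corners of a triangle then become symmetric, and the six degree functions merge into one random variable $X$. Two new steps control $X$:

- The absence of a star bounds the mean of $1/Z$, where $Z$ is the average of $X$ over the position of one vertex (Step 2).
- This averaging reduces second moments by a factor of at most $4$ (Step 3).

These steps replace the digraph, the directed Caro–Wei inequality and the subsequent analysis.

The use of pairs of colours that extend to no admissible triple comes from [6]. So do the ideas of using inclusion–exclusion (Step 1) and a minimal counterexample (Step 4), and we prove both steps in full. Step 2 adapts the well-known random greedy proof [1] of the bound of Caro [2] and Wei [9]. The only result used without proof is Lamaison's general palette theorem, stated next, which is also the starting point of [6] and [7].

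## 2. Palettes and the lower bound

A *palette* is a pair $\mathcal P=(C,A)$, where $C$ is a finite nonempty set of colours and $A\subseteq C^3$. Its *density* is $d(\mathcal P)=|A|/|C|^3$. We call the triples in $C^3\setminus A$ *missing*.

A triangle on real numbers $x_1<x_2<x_3$, with its sides coloured by $\varphi$, is *admissible* if
$$\big(\varphi(x_1x_2),\,\varphi(x_1x_3),\,\varphi(x_2x_3)\big)\in A .$$
A 3-graph $F$ *admits* $\mathcal P$ if its vertices can be placed at distinct points of $[0,1]$, and its pairs of vertices coloured, so that every edge of $F$ is an admissible triangle. Only the order of the points matters, so this is the usual definition.

**Theorem 2** (Lamaison [5, Theorem 1.1]). *For every 3-graph $F$,*
$$\pi_{\mathrm u}(F)=\sup\{d(\mathcal P): F\text{ does not admit }\mathcal P\}.$$

Throughout, put
$$p=\frac1{k-1},\qquad \tau=3p(1-p),\qquad\text{so that}\qquad \frac{k^2-5k+7}{(k-1)^2}=1-\tau .$$

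For the lower bound we recall the construction of [8], in the form given in [6]. Let $C=\mathbb Z_{k-1}$, and let $(x,y,z)$ be missing exactly when $x=y$, or $y=z$, or $z=x+1$. For a uniformly random triple, these three events have probability $p$ each, are pairwise independent, and cannot all occur. The density is therefore $1-3p+3p^2=1-\tau$.

Given any placement and colouring $\varphi$ of $S_k$, label each leaf $v$ by $\varphi(uv)+1$ if $v<u$, and by $\varphi(uv)$ if $v>u$. Some two leaves $v<w$ have the same label. The colour triple $(x,y,z)$ of the edge $uvw$ then satisfies $x=y$ if $u<v<w$, satisfies $y=z$ if $v<w<u$, and satisfies $z=x+1$ if $v<u<w$. So $S_k$ does not admit this palette, and $\pi_{\mathrm u}(S_k)\ge1-\tau$.

## 3. The upper bound

Let $k\ge39$, and suppose that $\pi_{\mathrm u}(S_k)>1-\tau$. By Theorem 2, there is a palette $\mathcal P=(C,A)$, not admitted by $S_k$, with $1-d(\mathcal P)<\tau$. Choose one with $n=|C|$ as small as possible.

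Let $u,v,w\in[0,1]$ be distinct and let $a,b\in C$. We say that $(v,a)$ and $(w,b)$ *clash at $u$* if, when $uv$ has colour $a$ and $uw$ has colour $b$, no colour of $vw$ makes the triangle $uvw$ admissible. This relation is symmetric in the two pairs. It depends only on $a$, $b$ and the relative order of $u,v,w$. Define
$$X(u,v,w,a)=\frac1n\,\big|\{b\in C:\ (v,a)\text{ and }(w,b)\text{ clash at }u\}\big|,$$
$$Z(u,v,a)=\int_0^1X(u,v,w,a)\,dw .$$
Thus $Z(u,v,a)$ is the probability that $(v,a)$ clashes at $u$ with a uniformly random element of $[0,1]\times C$.

Now choose $u,v,w\in[0,1]$ and $a,b,c\in C$ uniformly and independently, and give $uv,uw,vw$ the colours $a,b,c$ respectively. We regard $X=X(u,v,w,a)$ and $Z=Z(u,v,a)$ as random variables, and we ignore the null event that two random points coincide.

### Step 1. $\ 1-d(\mathcal P)\ge 3\,\mathbb E[X(1-X)]$.

Let $B_u$ be the event that $(v,a)$ and $(w,b)$ clash at $u$, and let $B_v,B_w$ be the corresponding events at the other two corners. Each of them makes the triangle inadmissible, and the triangle is inadmissible with probability $1-d(\mathcal P)$.

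We have $\mathbb P(B_u)=\mathbb EX$. Given $u,v,w,a$, the event $B_u$ depends only on $b$, and $B_v$ depends only on $c$. Hence
$$\mathbb P(B_u\cap B_v)=\mathbb E\big[X(u,v,w,a)\,X(v,u,w,a)\big]\le\mathbb E[X^2]$$
by Cauchy–Schwarz, since the two factors have the same distribution. Inclusion–exclusion and the symmetry of the three corners give
$$1-d(\mathcal P)\ge\mathbb P(B_u\cup B_v\cup B_w)\ge3\,\mathbb P(B_u)-3\,\mathbb P(B_u\cap B_v)\ge3\,\mathbb E[X-X^2].$$

### Step 2. $\ \mathbb E[1/Z]\le 1/p$. In particular, $Z>0$ almost surely.

Independently of $u$, take independent uniform samples $(v_1,a_1),(v_2,a_2),\dots$ from $[0,1]\times C$. *Keep* a sample if it clashes at $u$ with no earlier sample, kept or not.

No two kept samples clash. So if we colour $uv_i$ with $a_i$ for each kept sample, then each pair $v_iv_j$ of kept points can be given a colour that makes $uv_iv_j$ admissible. Since $S_k$ does not admit $\mathcal P$, at most $k-1$ samples are kept.

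Given $u,v_j,a_j$, the $j$th sample is kept with probability $(1-Z(u,v_j,a_j))^{j-1}$. Taking the expected number of kept samples, with the convention $1/0=\infty$, we obtain
$$\frac1p=k-1\ge\sum_{j\ge1}\mathbb E\big[(1-Z)^{j-1}\big]=\mathbb E[1/Z].$$

### Step 3. $\ \mathbb E[(X-p)^2]\le4\,\mathbb E[(Z-p)^2]$.

It suffices to prove this conditionally on $a$ and on which of $u,v$ is smaller, so all expectations in this step are conditional.

The points $u,v$ cut $[0,1]$ into three intervals, of lengths $t_1,t_2,t_3$ from left to right. The vector $(t_1,t_2,t_3)$ is uniform on the simplex $\{t_i\ge0,\ \sum t_i=1\}$, so
$$\mathbb E t_i=\tfrac13,\qquad \mathbb E[t_i^2]=\tfrac16,\qquad \mathbb E[t_it_j]=\tfrac1{12}\quad(i\ne j).$$
Since $X$ depends only on $a$ and the order of $u,v,w$, there are constants $y_1,y_2,y_3$ such that $X-p=y_i$ whenever $w$ lies in the $i$th interval. Then $Z-p=\sum_i t_iy_i$, and
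$$4\,\mathbb E[(Z-p)^2]=\frac13\sum_i y_i^2+\frac13\Big(\sum_i y_i\Big)^2\ge\frac13\sum_i y_i^2=\mathbb E[(X-p)^2].$$

### Step 4. $\ X\le9p$, and hence $Z\le 9p$.

Fix $u,v,w,a$. Deleting the colour $a$ leaves a palette that $S_k$ does not admit. By minimality, at least $\tau(n-1)^3$ missing triples avoid $a$; this is trivially true if $n=1$. Fewer than $\tau n^3$ triples are missing in total. So the number of missing triples containing $a$ is less than
$$\tau\big(n^3-(n-1)^3\big)\le3\tau n^2\le9pn^2 .$$
On the other hand, each of the $Xn$ clashing colours for $uw$, together with any of the $n$ colours for $vw$, gives a different missing triple containing $a$. Thus $Xn^2\le9pn^2$.

### Conclusion

Let $\Delta=\mathbb EX-p=\mathbb EZ-p$. By Steps 3, 4 and 2, in that order,
$$\mathbb E[(X-p)^2]\le4\,\mathbb E[(Z-p)^2]\le36p\,\mathbb E\Big[\frac{(Z-p)^2}{Z}\Big]=36p\,\big(\mathbb EZ-2p+p^2\,\mathbb E[1/Z]\big)\le36p\,\Delta .$$
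In particular, $\Delta\ge0$. Since $p\le1/38$, it follows that
$$\mathbb E[X(1-X)]=p(1-p)+(1-2p)\Delta-\mathbb E[(X-p)^2]\ \ge\ p(1-p)+(1-38p)\Delta\ \ge\ p(1-p).$$
Step 1 now gives $1-d(\mathcal P)\ge3p(1-p)=\tau$, contradicting the choice of $\mathcal P$. Hence $\pi_{\mathrm u}(S_k)\le1-\tau$, which completes the proof of Theorem 1. $\qquad\blacksquare$
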